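\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=23cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\M}{\mathrm{Mc}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\calh}{\mathcal H}
\newcommand{\calc}{\mathcal C}
\newcommand{\calt}{\mathcal T}

\title{Short proofs of type VF and of the chain condition\\ for McCool groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

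\begin{abstract}
Let $G$ be a toral relatively hyperbolic group. Guirardel and Levitt proved that its McCool groups, and the stabilizers in $\Out(G)$ of its abelian splittings, have type VF, and that chains of McCool groups have bounded length. We give simpler proofs, all based on one finite index subgroup of a McCool group.

The chain condition is read off from a single JSJ tree, by counting a transcendence degree at the surface vertices and a dimension at the abelian vertices. No comparison between JSJ trees is needed, and neither is the vertex finiteness theorem.
\end{abstract}

\section{Introduction}

The mapping classes of a surface which fix a given curve may be understood by cutting the surface open. McCool \cite{McC} considered an algebraic analogue, the stabilizer in $\Out(F_n)$ of finitely many conjugacy classes, and showed that it is finitely presented. Guirardel and Levitt named the following groups after him.

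\begin{dfn}
An element $\Phi\in\Out(G)$ \emph{acts trivially} on a subgroup $H\subset G$ if one of its representatives restricts to the identity on $H$. The \emph{McCool group} $\M(\calh)$ of a family of subgroups $\calh$ consists of those $\Phi$ which act trivially on every $H\in\calh$. For a set $\calc$ of conjugacy classes, $\M(\calc)$ is the pointwise stabilizer of $\calc$.
\end{dfn}

Throughout the paper $G$ is \emph{toral relatively hyperbolic}, that is, torsion-free and hyperbolic relative to finitely many finitely generated abelian subgroups. A group has \emph{type F} if it is the fundamental group of a finite aspherical complex, and \emph{type VF} if this holds for a subgroup of finite index.

Culler and Vogtmann \cite{CV} proved that the groups studied by McCool have type VF. The next three theorems are the main results of \cite{GL} (Theorems 1.3, 1.4, 1.5 there). Our purpose is to prove them more simply.

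\begin{thm}\label{vf}
For every family $\calh$ of subgroups of $G$, the group $\M(\calh)$ has type VF.
\end{thm}

\begin{thm}\label{tree}
Let $G$ act minimally on a simplicial tree $T$, with abelian edge stabilizers. The stabilizer $\Out(T)$ of $T$ in $\Out(G)$ has type VF. So does $\Out(T)\cap\M(\calh)$, if each group of $\calh$ fixes a point in $T$.
\end{thm}

\begin{thm}\label{chain}
The length $p$ of a chain $\M(\calh_0)\supsetneq\M(\calh_1)\supsetneq\dots\supsetneq\M(\calh_p)$ is bounded by a constant depending only on $G$.
\end{thm}

Call a family \emph{finitely generated} if it consists of finitely many finitely generated subgroups. As in \cite{GL}, the theorems are first proved for such families. The general case then comes from the following consequence of the chain condition.

\begin{cor}\label{elem}
Every $\M(\calh)$ equals $\M(\calc)$ for a finite set $\calc$ of conjugacy classes, each represented in some group of $\calh$.
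\end{cor}

Thus all three theorems, in their full form, rest on the chain condition, and this is where the main simplification takes place. In \cite{GL} each term of a chain has its own JSJ tree. To compare these trees, the authors introduce root-closed JSJ decompositions, prove accessibility and finiteness results for them, and analyse the resulting vertices with sockets. They also need the vertex finiteness theorem of \cite{GLv}.

We use only the JSJ tree of the \emph{first} term, and ask when an automorphism of this tree fixes a conjugacy class. Following the axis of the class, one finds two kinds of conditions. At surface vertices, some curves and arcs must be fixed; each new condition of this kind raises the transcendence degree of a field of trace functions. At abelian vertices, one gets linear equations in a bounded number of unknowns. The same computation replaces vertex finiteness (Proposition \ref{index}).

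For finitely generated families, Theorem \ref{vf} is proved along the lines of \cite{GL}, with a JSJ tree and the outer space of a free product, but with less bookkeeping. We record one extra fact, namely that the action on abelian subgroups has kernel of type F and arithmetic image (Theorem \ref{P}). Theorem \ref{tree} follows from this in a few lines. The refinement of $T$, and the construction of automorphisms from their action on edge groups, which take up most of Section 3.2 of \cite{GL}, are not needed.

No result of \cite{GL} is used. The structure theory that we quote is the one on which that paper also relies, and it is stated in Section \ref{prelim}. Our proof of the chain condition has two further inputs: conjugacy $p$-separability of surface groups \cite{Pa}, and a theorem on pointwise inner homomorphisms \cite{MO,AMS}, which \cite{GL} needs only for Corollary \ref{elem}.

Along the way we show that certain periodic conjugacy classes are fixed. Statements of this kind are due to Ivanov \cite{Iv2} for simple curves, to Handel and Mosher \cite{HM} for free groups, and to Guerch \cite{Gu} for all toral relatively hyperbolic groups. We need only an easy case, and we prove it. The use of finite $p$-quotients for this purpose is in the tradition of \cite{BT,Pa}. An analogue of Theorem \ref{vf} for free-by-cyclic groups appears in \cite{AGHW}.

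Section \ref{clas} deals with type VF and Section \ref{cc} with the chain condition. Arbitrary families are treated in Section \ref{arb}.

\section{Preliminaries}\label{prelim}

The group $G$ has type F \cite{Da}. It is CSA: each non-trivial abelian subgroup lies in a unique maximal abelian subgroup, which is malnormal. In particular roots are unique, and $G$ is abelian or has trivial center. Maximal abelian subgroups are finitely generated, and the non-cyclic ones fall into finitely many conjugacy classes. Vertex groups of splittings of $G$ over abelian groups, in particular free factors, are again toral relatively hyperbolic (see \cite[Section 3]{GLs}). We write $\ad_g$ for conjugation by $g$.

\begin{lem}[Minasyan--Osin, Antol\'in--Minasyan--Sisto]\label{pointwise}
If $\Phi\in\Out(G)$ fixes the conjugacy class of every element of a subgroup $H$, it acts trivially on $H$.
\end{lem}

For $H$ non-abelian this is a case of \cite[Corollary 7.4]{AMS}, which extends \cite[Lemma 5.2]{MO}: the group $H$ is non-elementary, contains a loxodromic element, and normalizes no non-trivial finite subgroup. For $H$ abelian, take a representative fixing one non-trivial element of $H$ and use malnormality.

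A subgroup $P\subset\Out(G)$ is \emph{aperiodic} if, for all $\Phi\in P$, every conjugacy class fixed by a positive power of $\Phi$ is fixed by $\Phi$. An automorphism of $\Z^n$ has \emph{level 3} if it is the identity modulo 3. By Minkowski's lemma these automorphisms form a torsion-free group. This group is aperiodic, as one sees by restricting $f$ to the direct factor $\ker(f^k-1)$.

\subsection{Groups of type F}

A group which acts simplicially and cocompactly on a contractible complex, with point stabilizers of type F, has type F \cite[Theorem 7.3.4]{Ge}. Type F is also stable under extensions. Hence an extension with kernel of type F and quotient of type VF has type VF.

A subgroup of $GL_N(\Z)$ is \emph{arithmetic} if it is commensurable with the group of integer points of an algebraic subgroup of $GL_N$ defined over $\Q$. An example is the group of matrices fixing given vectors and preserving given subgroups of $\Z^N$. Finite products and intersections of arithmetic groups are arithmetic. Arithmetic groups have type VF \cite{BS}.

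Let $\Sigma$ be a compact connected surface with $\chi(\Sigma)<0$, orientable or not. We let $\MCG(\Sigma)\subset\Out(\pi_1\Sigma)$ be the group of outer automorphisms preserving the conjugacy class of each boundary subgroup. Its elements are induced by homeomorphisms, and it has type VF \cite{Iv1}. For each $\Sigma$ we fix, once and for all, a finite index subgroup $P_\Sigma\subset\MCG(\Sigma)$ of type F which acts trivially on boundary subgroups. Any choice will do in Section \ref{clas}; we shall shrink it in Section \ref{cc}.

\subsection{Automorphisms of trees}

A \emph{tree} is a simplicial tree $T$ with a minimal action of $G$, without inversions and with abelian edge stabilizers. The quotient graph of groups $\Gamma=T/G$ is finite. In this subsection we exclude lines on which $G$ acts by translations; by CSA these occur only when $G$ is abelian.

A representative $\alpha$ of $\Phi\in\Out(T)$ acts on $T$ by a unique simplicial automorphism satisfying $\alpha(gx)=\alpha(g)\alpha(x)$, and $\ad_g$ acts as $g$. Let $\Out^0(T)$ be the finite index subgroup of $\Out(T)$ acting trivially on the graph $\Gamma$. Each $\Phi\in\Out^0(T)$ has a representative fixing any prescribed vertex or edge. Restricting a representative which fixes $v$ gives $\rho_v(\Phi)\in\Out(G_v)$, whence a homomorphism
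$$\rho:\Out^0(T)\to\prod_{v\in\Gamma}\Out(G_v).$$

Since the normalizer of an edge group centralizes it, the kernel of $\rho$ is the \emph{group of twists} \cite[Section 2 and Proposition 3.1]{Le}:
\begin{equation}\label{twist}
\calt=\Bigl(\prod_{(e,v)}Z_{G_v}(G_e)\Bigr)\Big/\bigl\langle Z(G_v),\,G_e\bigr\rangle .
\end{equation}
The product is over the half-edges of $\Gamma$. Each center $Z(G_v)$ is embedded diagonally in the factors at $v$, and each $G_e$ in the two factors of $e$.

The image of $\rho$ is the set of \emph{compatible} families $(\Phi_v)$. This means that for each edge $e$ there is $\varphi_e\in\Aut(G_e)$ such that, for both inclusions $i:G_e\to G_v$, some representative $\varphi$ of $\Phi_v$ satisfies $\varphi\circ i=i\circ\varphi_e$. The condition is clearly necessary. Conversely, choose representatives $\varphi_v$, and elements $\gamma_i\in G_v$ with $\varphi_v\circ i=\ad_{\gamma_i}\circ i\circ\varphi_e$. The path group of $\Gamma$ is obtained from the vertex groups by adding letters $t_e$ and relations $t_e\,i'(x)\,t_e^{-1}=i(x)$, where $i,i'$ are the two inclusions of $G_e$. Extend the $\varphi_v$ to it by $t_e\mapsto\gamma_it_e\gamma_{i'}^{-1}$, and restrict to $\pi_1(\Gamma)=G$.

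\begin{lem}\label{local}
Let $\Phi\in\Out^0(T)$ and $H\subset G_v$. Then $\Phi$ acts trivially on $H$ if and only if $\rho_v(\Phi)$ does.
\end{lem}

\begin{proof}
Suppose that $\Phi$ acts trivially on $H\ne1$. If $v$ is the only fixed point of $H$, a representative equal to the identity on $H$ fixes $v$. Otherwise $H$ fixes an edge $e$ at $v$. A representative fixing $e$ then agrees on $H$ with some $\ad_g$, and maps $H$ into $G_e$. By CSA, $g$ centralizes $H$. The converse is obvious.
\end{proof}

\subsection{Grushko and JSJ decompositions}

Let $\calh$ be a finitely generated family, from which we discard trivial groups. A non-trivial group $G$ is \emph{one-ended relative to $\calh$} if it has no tree with trivial edge stabilizers, other than a point, in which all groups of $\calh$ are elliptic.

In general there is a \emph{Grushko decomposition} $G=G_1*\dots*G_n*F_r$ relative to $\calh$. Each group of $\calh$ has a conjugate in some $G_j$, and $G_j$ is one-ended relative to the family $\calh_{|G_j}$ of these conjugates. The factors $G_j$ are unique up to conjugacy, so $\M(\calh)$ permutes their conjugacy classes. They are malnormal. Hence any $\Phi$ which preserves the class of $G_j$ has a restriction $\Phi_{|G_j}\in\Out(G_j)$, and $\Phi$ acts trivially on $H\subset G_j$ if and only if $\Phi_{|G_j}$ does.

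In the one-ended case we use the tree of cylinders of the abelian JSJ decomposition \cite[Theorem 9.5]{GLj}, \cite[Section 3.3]{GLs}. The finiteness assertion at rigid vertices is Paulin's theorem combined with Rips theory \cite[Theorem 3.9 and Proposition 4.7]{GLs}.

\begin{thm}\label{jsj}
Let $G$ be one-ended relative to a finitely generated family $\calh$. There is a tree $T$, invariant under $\M(\calh)$, in which groups of $\calh$ and non-cyclic abelian subgroups are elliptic, with the following properties.
\begin{enumerate}
\item Each edge has non-trivial stabilizer, and exactly one of its endpoints is \emph{abelian} (has abelian stabilizer). Stabilizers of abelian vertices are pairwise distinct maximal abelian subgroups of $G$.
\item Each non-abelian vertex $v$ is rigid or QH. If it is \emph{rigid}, the image of $\M(\calh)\cap\Out^0(T)$ under $\rho_v$ is finite.
\item If $v$ is \emph{QH}, then $G_v=\pi_1\Sigma$ with $\Sigma$ as above. Stabilizers of edges at $v$ are boundary subgroups. Conjugates of groups of $\calh$ which lie in $G_v$ are contained in boundary subgroups. Every boundary subgroup is an edge stabilizer or contains such a conjugate.
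\end{enumerate}
\end{thm}

The tree may be a point, and it is one if $G$ is abelian. By (1), an edge $e$ at a non-abelian vertex $v$ satisfies $Z_{G_v}(G_e)=G_e$, and two distinct edges at $v$ satisfy $G_e\cap G_{e'}=1$. By (3) and Lemma \ref{local}, $\rho_v$ maps $\M(\calh)\cap\Out^0(T)$ into $\MCG(\Sigma)$ when $v$ is QH.

\section{Finite classifying spaces}\label{clas}

In this section $\calh$ is finitely generated.

\subsection{McCool groups}

Let $A_1,\dots,A_k$ represent the conjugacy classes of non-cyclic maximal abelian subgroups of $G$. By malnormality, an outer automorphism preserving the class of $A_i$ induces a well-defined element of $GL(A_i)=\Aut(A_i)$. The following statement contains Theorem \ref{vf} for $\calh$.

\begin{thm}\label{P}
$\M(\calh)$ has a finite index subgroup $P=P(G,\calh)$, preserving the conjugacy class of each $A_i$, such that the natural map $\theta:P\to\prod_iGL(A_i)$ has kernel of type F and arithmetic image.
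\end{thm}

\subsubsection{The one-ended case}\label{oe}

Suppose that $G$ is one-ended relative to $\calh$, and let $T$ be the tree of Theorem \ref{jsj}. For each vertex $v$ we define $P_v\subset\Out(G_v)$.
\begin{itemize}
\item If $v$ is rigid, $P_v$ is trivial.
\item If $v$ is QH, $P_v=P_\Sigma$.
\item If $v$ is abelian, $P_v$ consists of the level 3 automorphisms equal to the identity on incident edge groups, and on the conjugates of groups of $\calh$ which lie in $G_v$.
\end{itemize}
Let $P=\rho^{-1}(\prod_vP_v)$. In all three cases, $P_v$ acts trivially on incident edge groups and on the conjugates of groups of $\calh$ lying in $G_v$. Thus $\rho(P)=\prod_vP_v$ and $P\subset\M(\calh)$.

Conversely, every edge has a non-abelian endpoint, so Lemma \ref{local} gives:
\begin{itemize}
\item[$(*)$] an element $\Phi$ of $\M(\calh)\cap\Out^0(T)$ lies in $P$ provided that $\rho_v(\Phi)$ is trivial at rigid vertices, is in $P_\Sigma$ at QH vertices, and has level 3 at abelian vertices.
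\end{itemize}
Hence $P$ has finite index in $\M(\calh)$.

In \eqref{twist}, the relation given by an edge eliminates the factor at its non-abelian end. What remains is the product of the groups $G_a^{d_a}/G_a$, where $a$ is an abelian vertex of $\Gamma$ and $d_a$ is its valence. So $\calt$ is free abelian of finite rank.

Each $A_i$ is the stabilizer of an abelian vertex, or else lies in a rigid vertex group, in which case $P$ acts trivially on it. Also, $P_a$ is trivial when $G_a$ is cyclic. Therefore $\theta(P)$ is the product of the arithmetic groups $P_a$. The kernel of $\theta$ maps onto a product of groups $P_\Sigma$ with kernel $\calt$, so it has type F.

\subsubsection{Free products}

The next lemma is the special case of \cite[Proposition 3.7]{GL} that we need, and we follow its proof.

\begin{lem}\label{fr}
Let $G=G_1*\dots*G_n*F_r$, with $G_j\ne1$, and view $F_r$ as the quotient of $G$ by the normal closure of the $G_j$. The group $\FR$ of outer automorphisms acting trivially on each $G_j$ and on $H_1(F_r;\Z/3)$ has type F.
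\end{lem}

\begin{proof}
We may assume that $G$ is not abelian, since otherwise $\FR$ is trivial. Consider the trees with trivial edge stabilizers and no vertex of valence 2, whose non-trivial vertex stabilizers are the conjugates of the $G_j$. Ordered by collapse, they form a contractible complex, the spine of outer space \cite{CV,GLo,GLd}. The group $\FR$ acts on it cocompactly, because there are finitely many possible quotient graphs labelled by the $G_j$.

Suppose that $\Phi\in\FR$ preserves such a tree $S$. The induced automorphism of $S/G$ is trivial on $H_1(S/G;\Z/3)$ and fixes the $n$ labelled vertices. These include all terminal vertices, and $n\ge1$ if $S/G$ is a circle, so this graph automorphism is the identity. The stabilizer of $S$ is therefore its group of twists, and it preserves all collapses of $S$.

By \eqref{twist}, every point stabilizer has the form $\prod_jG_j^{d_j}/Z(G_j)$. Each $G_j$ being abelian or centerless, this is a product of copies of the $G_j$, and it has type F.
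\end{proof}

\begin{proof}[Proof of Theorem \ref{P}]
Take the Grushko decomposition relative to $\calh$. Let $P$ consist of those $\Phi$ which preserve the class of each $G_j$, satisfy $\Phi_{|G_j}\in P(G_j,\calh_{|G_j})$, and act trivially on $H_1(F_r;\Z/3)$. This is a finite index subgroup of $\M(\calh)$, and there is an exact sequence
$$1\to\FR\to P\to\prod_jP(G_j,\calh_{|G_j})\to1 .$$
We may choose the $A_i$ inside the factors. Then $\theta$ is the composition of this surjection with the product of the maps $\theta$ of the factors. The theorem follows from Lemma \ref{fr} and the one-ended case.
\end{proof}

\subsection{Stabilizers of trees}

\begin{proof}[Proof of Theorem \ref{tree} for $\calh$ finitely generated]
If $G$ is abelian, the group under study consists of the automorphisms which preserve the kernel of the action and fix the groups of $\calh$ pointwise. It is arithmetic. So assume that $G$ is not abelian.

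Conjugate each group of $\calh$ into one vertex group of $\Gamma$. Let $\calh_v$ consist of the groups thus placed in $G_v$, together with the cyclic incident edge groups. Theorem \ref{P} provides groups $P_v=P(G_v,\calh_v)$ and maps $\theta_v$. By Lemma \ref{local}, and because cyclic groups have at most two automorphisms, $O=\rho^{-1}(\prod_vP_v)$ is a finite index subgroup of $\Out(T)\cap\M(\calh)$.

The group $\rho(O)$ is the set of compatible families in $\prod_vP_v$. Compatibility is automatic at edges with cyclic group. Let $e=vv'$ be another edge. After conjugation, the two inclusions $i,i'$ map $G_e$ into maximal abelian subgroups $A\subset G_v$ and $A'\subset G_{v'}$ among those used to define $\theta_v$ and $\theta_{v'}$. Compatibility at $e$ says exactly that the induced automorphism of $A\times A'$ preserves the subgroup $\{(i(x),i'(x))\mid x\in G_e\}$. Thus $\rho(O)$ is the preimage under $\prod_v\theta_v$ of an arithmetic group. It maps onto an arithmetic group with kernel $\prod_v\ker\theta_v$, so it has type VF.

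Now consider $\calt$. A factor of \eqref{twist} is abelian unless $G_e=1$ and $G_v$ is non-abelian, in which case it equals $G_v$ and occurs in no relation. So $\calt$ is the product of a finitely generated abelian group and a group of type F, and its torsion-free subgroups of finite index have type F. By Theorem \ref{P}, $\Out(G)$ has a torsion-free subgroup $O'$ of finite index. The restriction of $\rho$ to $O\cap O'$ has kernel of type F and image of type VF, which completes the proof.
\end{proof}

\section{The chain condition}\label{cc}

In this section, \emph{bounded} means bounded in terms of $G$ only. The \emph{height} of a subgroup $P\subset\Out(G)$ is the supremum of the number of distinct groups in a sequence $P\cap\M(\calc_i)$, where $\calc_0\subset\calc_1\subset\cdots$ are sets of conjugacy classes. By Lemma \ref{pointwise}, families of subgroups may be used instead of sets of classes.

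We shall show that $P(G,\calh)$ has bounded height, and bounded index in $\M(\calh)$.

\subsection{Surfaces}

\begin{lem}\label{surf}
Let $S=\pi_1\Sigma$ be generated by $q$ elements.
\begin{enumerate}
\item $\MCG(\Sigma)$ has an aperiodic subgroup of finite index.
\item Any aperiodic subgroup $Q\subset\MCG(\Sigma)$ has height at most $3q+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S^+$ be the orientation subgroup of $S$, of index at most 2. The mapping classes having a representative $\alpha$ which acts trivially on $H_1(S^+;\Z/6)$ form a subgroup of finite index.

Suppose that a conjugacy class of $S^+$ has period $k$ under such an $\alpha$, and let $p\in\{2,3\}$. Free groups and orientable surface groups are conjugacy $p$-separable \cite{Pa}: non-conjugate elements remain so in some finite $p$-group quotient. Hence the $k$ classes of the orbit remain distinct in a finite $p$-group quotient of $S^+$, whose kernel may be taken characteristic. On this quotient $\alpha$ is trivial modulo the Frattini subgroup, so its order is a power of $p$. Thus $k$ is a power of both 2 and 3, and $k=1$.

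If now the $S$-class of $g$ is periodic, so is the $S^+$-class of $g^2$. Then $\alpha(g)^2$ is conjugate to $g^2$, and $\alpha(g)$ is conjugate to $g$ by uniqueness of roots.

(2) Let $X$ be the Teichm\"uller space of hyperbolic structures on $\Sigma$ with geodesic boundary. It is a connected real analytic manifold. For $g\in S$, let $t_g$ be the analytic function on $X$ obtained by applying $\mathrm{tr}^2/\det$ to the holonomy of $g$ in $PGL_2(\R)$. The $t_g$ generate an integral domain over $\R$, and $\MCG(\Sigma)$ acts on its field of fractions $L$. They come from regular functions on the $3q$-dimensional variety $PGL_2^{\,q}$, so $L$ has transcendence degree at most $3q$. The map $[g]\mapsto t_g$ is equivariant. It is finite-to-one, because a hyperbolic structure has finitely many closed geodesics of any given length.

Let $Q_i=Q\cap\M(\calc_i)$, and let $L_i\subset L$ be its fixed field. If $Q_{i+1}\ne Q_i$, some $[g]\in\calc_{i+1}$ is not fixed by $Q_i$. By aperiodicity its $Q_i$-orbit is infinite, and so is that of $t_g$. Hence $t_g\in L_{i+1}$ is transcendental over $L_i$. This happens at most $3q$ times.
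\end{proof}

From now on we take the groups $P_\Sigma$ to be aperiodic.

\subsection{Conjugacy classes and the JSJ tree}\label{one}

In this subsection and the next, $G$ is one-ended relative to a finitely generated family $\calh$. The tree $T$ and the groups $P$ and $P_v$ are those of Subsection \ref{oe}. Note that every $P_v$ is aperiodic. The first lemma is routine (compare \cite[Proposition 4.5]{GL}).

\begin{lem}\label{size}
The number of edges of $\Gamma$ and the dimensions of the spaces $H_1(G_v;\Z/3)$ are bounded. In particular, the QH surfaces belong to a finite list depending only on $G$.
\end{lem}

\begin{proof}
At each abelian vertex of valence 2 whose group equals an incident edge group, collapse one such edge. At least half of the edges survive, and the group at each vertex of valence 2 now properly contains both edge groups. By Bestvina and Feighn \cite{BF}, a minimal splitting of a finitely presented group over abelian groups with this property has a bounded number of vertices. Since $b_1(\Gamma)\le\rk\,G$, the number of edges is bounded too. The second bound follows from the exact sequence
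$\bigoplus_eH_1(G_e)\to\bigoplus_vH_1(G_v)\to H_1(G)$ with coefficients in $\Z/3$.
\end{proof}

A \emph{turn} is a pair $\{e,e'\}$ of distinct edges of $T$ at a non-abelian vertex $v$. We say that $\Phi\in P$ \emph{fixes} the turn if one of its representatives fixes both $e$ and $e'$.

Since $P$ acts trivially on edge groups, a representative fixing $e$ is the identity on $G_e$, by CSA. Conversely, an edge at $v$ is determined by its stabilizer. Therefore
\begin{equation}\label{turn}
\Phi\text{ fixes }\{e,e'\}\iff\rho_v(\Phi)\text{ acts trivially on }\langle G_e,G_{e'}\rangle .
\end{equation}
By Lemma \ref{pointwise} and aperiodicity of $P_v$, a turn fixed by a positive power of $\Phi$ is fixed by $\Phi$.

\begin{lem}\label{unique}
Given an edge $e$, any $\Phi\in P$ has at most one representative which fixes a turn containing $e$.
\end{lem}

When it exists, this representative will be denoted by $\alpha_e$.

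\begin{proof}
Let $\alpha$ and $\alpha'=\ad_c\circ\alpha$ fix turns $\{e,e'\}$ and $\{e,e''\}$ respectively, and let $v$ be their common vertex. Then $c\in G_e$.

If $v$ is rigid, $\alpha$ acts on $G_v$ as conjugation by an element of $G_v$ centralizing $G_e$ and $G_{e'}$. This element lies in $G_e\cap G_{e'}=1$. So $\alpha$ is the identity on $G_v$. The same holds for $\alpha'$, whence $c=1$.

If $v$ is QH, the edges at $v$ correspond to distinct boundary lines of the universal cover of $\Sigma$. Orienting the line of $e$ puts a linear order on the other boundary lines, and the orbits of any non-trivial element of $G_e$ are unbounded in both directions. The action of $\alpha'$ is induced by a lift of a homeomorphism of $\Sigma$. This lift commutes with $G_e$, so it preserves the oriented line of $e$, hence the order. As $\alpha'$ fixes $e''$, no orbit of $\alpha'$ has points on both sides of $e''$. But $\alpha(c)=c$ gives $\alpha'^{\,n}(e')=c^ne'$ for all $n\in\Z$. Thus $c=1$.
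\end{proof}

\begin{lem}\label{axis}
Let $g\in G$ be hyperbolic in $T$, with axis $\ell$. For $\Phi\in P$, the following are equivalent:
\begin{enumerate}
\item[(a)] a positive power of $\Phi$ fixes $[g]$;
\item[(b)] $\Phi$ fixes all turns of $\ell$, and $\alpha_e=\alpha_{e'}$ whenever edges $e,e'$ of $\ell$ meet at an abelian vertex;
\item[(c)] $\Phi$ fixes $[g]$.
\end{enumerate}
\end{lem}

\begin{proof}
If (b) holds, all edges of $\ell$ give the same representative $\alpha$, which fixes $\ell$ pointwise. Then $g^{-1}\alpha(g)$ fixes $\ell$ pointwise, so it is trivial because $\ell$ contains a turn. Thus (b) implies (c), which implies (a).

Assume (a). A representative $\beta$ of a power of $\Phi$ satisfies $\beta(g)=g$, so it acts on $\ell$ by a translation. Composing a positive power of $\beta$ with a power of $\ad_g$, we get a representative $\gamma$ of some $\Phi^k$, $k\ge1$, which fixes $\ell$ pointwise. It follows that $\Phi$ fixes all turns of $\ell$. By Lemma \ref{unique}, $\alpha_e^k=\gamma$ for every edge $e$ of $\ell$.

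Let $e,e'\subset\ell$ meet at an abelian vertex $a$, and write $G_a$ additively. We have $\alpha_{e'}=\ad_t\circ\alpha_e$ with $t\in G_a$. Setting $f=\rho_a(\Phi)$, the equality $\alpha_{e'}^k=\alpha_e^k$ becomes
$$t+f(t)+\dots+f^{k-1}(t)=0 .$$
Applying $f-1$ gives $f^k(t)=t$. Since $f$ has level 3, we get $f(t)=t$. So $kt=0$, and $t=0$.
\end{proof}

\begin{prop}\label{height}
The group $P$ is aperiodic and has bounded height.
\end{prop}

\begin{proof}
Periodic classes are fixed, by Lemma \ref{axis} for hyperbolic elements, and by Lemma \ref{local} and aperiodicity of the $P_v$ for elliptic ones.

Consider $\calc_0\subset\calc_1\subset\cdots$, viewed as subsets of $G$ invariant under conjugation. An \emph{$i$-axis} is the axis of a hyperbolic element of $\calc_i$.

$\bullet$ \emph{Conditions at non-abelian vertices.}
Let $E_i$ be the set of edges lying on an $i$-axis. These sets are $G$-invariant and increasing, so they take a bounded number of values.

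Let $N_i$ consist of those $\Phi\in P$ which fix all turns of all $i$-axes, and the classes of all elements of $\calc_i$ lying in non-abelian vertex groups. It contains $P\cap\M(\calc_i)$ by Lemma \ref{axis}. By \eqref{turn} and Lemma \ref{local}, it is defined by requiring, for each QH vertex $v$ of $\Gamma$, that $\rho_v(\Phi)$ act trivially on a family of subgroups of $G_v$ which increases with $i$. By Lemmas \ref{surf} and \ref{size}, the $N_i$ take a bounded number of values.

Cutting the sequence into a bounded number of intervals, we may assume that $E_i=E$ and $N_i=N$ are constant. Then $\alpha_e$ is defined for all $\Phi\in N$ and $e\in E$.

$\bullet$ \emph{Conditions at abelian vertices.}
Choose one vertex $a$ in each orbit of abelian vertices, and representatives $e_1,\dots,e_d$ (possibly none) of the $G_a$-orbits of edges of $E$ at $a$. Given $\Phi\in N$, define $u\in\End(G_a)$ and $t_1,\dots,t_d\in G_a$ by
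$$u=1-\rho_a(\Phi),\qquad\alpha_{e_j}=\ad_{t_j}\circ\alpha_{e_1}.$$
As $a$ varies, these data form a vector $\lambda(\Phi)$ in a fixed $\Q$-vector space $W$, whose dimension is bounded by Lemma \ref{size}. For $x\in G_a$, uniqueness gives
$$\alpha_{xe_j}=\ad_x\circ\alpha_{e_j}\circ\ad_x^{-1}=\ad_{u(x)+t_j}\circ\alpha_{e_1}.$$
By Lemmas \ref{local} and \ref{axis}, $\Phi$ belongs to $\M(\calc_i)$ if and only if, at each $a$,
\begin{align*}
u(x)&=0&&\text{for }x\in\calc_i\cap G_a,\\
u(x)+t_j&=u(y)+t_l&&\text{when $xe_j$ and $ye_l$ are consecutive on an $i$-axis.}
\end{align*}
These equations are linear in $\lambda(\Phi)$. So $P\cap\M(\calc_i)=\lambda^{-1}(W_i)$ for a decreasing sequence of subspaces $W_i\subset W$, and there are at most $\dim W+1$ such groups.
\end{proof}

\subsection{Rigid vertices}

\begin{prop}\label{index}
The index of $P$ in $\M(\calh)$ is bounded.
\end{prop}

\begin{proof}
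By $(*)$ and Lemma \ref{size}, it is enough to bound the order of the finite group $\rho_v(\M(\calh)\cap\Out^0(T))$ for each rigid vertex $v$. Write $K=G_v$.

The group $P(G,\emptyset)$ of Theorem \ref{P} has finite index in $\Out(G)$ and does not depend on $\calh$. By Lemma \ref{size}, the elements $\Phi$ of $\M(\calh)\cap\Out^0(T)$ which lie in $P(G,\emptyset)$ and act trivially on $H_1(K;\Z/3)$ form a subgroup of bounded index. We show that $\rho_v(\Phi)=1$ for any such $\Phi$.

Consider the Grushko decompositions $K=K_1*\dots*K_m*F_s$ and $G=G_1*\dots*G_n*F_r$ relative to the empty family. Each $K_i$ is one-ended, hence conjugate into some $G_j$. A power of $\Phi$ acts trivially on $K_i$, because $\rho_v(\Phi)$ has finite order. Moreover $\Phi_{|G_j}$ lies in $P(G_j,\emptyset)$, which is aperiodic by Proposition \ref{height}. So $\Phi$ fixes the conjugacy class of every element of $K_i$.

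By Lemmas \ref{pointwise} and \ref{local}, $\rho_v(\Phi)$ acts trivially on each $K_i$. It therefore belongs to the group $\FR\subset\Out(K)$ of Lemma \ref{fr}. Having type F, this group is torsion-free, and $\rho_v(\Phi)=1$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{chain} for finitely generated families]
Replacing $\calh_i$ by $\calh_0\cup\dots\cup\calh_i$, we may assume that the families increase.

We first reduce to the case when the relative Grushko factors do not depend on $i$, by the usual complexity argument. Let $G_1*\dots*G_n*F_r$ and $G'_1*\dots*G'_{n'}*F_{r'}$ be the decompositions relative to $\calh_i$ and $\calh_{i+1}$. Each $G_j$ is conjugate into a unique $G'_l$. By Kurosh's theorem, $G'_l$ is the free product of conjugates of these factors, say $n_l$ of them, and a free group of rank $r_l$. We have $n=\sum n_l$ and $r=r'+\sum r_l$, so
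$$(n+2r)-(n'+2r')=\sum_l(n_l+2r_l-1).$$
Each term is non-negative, and all vanish only if the two sets of factors agree up to conjugacy. As $n+2r\le2\,\rk\,G$, the factors change a bounded number of times. We may thus assume that they are fixed groups $G_1,\dots,G_n$.

Let $P=P(G,\calh_0)$. The numbers $n$ and $r$ are bounded, and $G$ has finitely many free factors up to isomorphism, so the bounds of Propositions \ref{height} and \ref{index} for the groups $G_j$ depend only on $G$. In particular $[\M(\calh_0):P]\le D$ for some $D=D(G)$.

The group $P\cap\M(\calh_i)$ is the preimage in $P$ of
$$\prod_j\bigl(P(G_j,\calh_{0|G_j})\cap\M(\calh_{i|G_j})\bigr),$$
so it takes a bounded number of values. On an interval where it is constant, the index $[\M(\calh_i):P\cap\M(\calh_i)]$ is at most $D$ and strictly decreases. Such an interval has at most $D$ terms, and $p$ is bounded.
\end{proof}

\section{Arbitrary families}\label{arb}

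We conclude with the deduction given in \cite[Section 6]{GL}.

\begin{proof}[Proof of Corollary \ref{elem}]
Let $\calc_\calh$ be the set of conjugacy classes meeting a group of $\calh$. By Lemma \ref{pointwise}, $\M(\calh)=\M(\calc_\calh)$. By the case of Theorem \ref{chain} just proved, there is a finite set $\calc\subset\calc_\calh$ for which $\M(\calc)$ is minimal. Adding a class of $\calc_\calh$ to $\calc$ does not change this group, so it equals $\M(\calc_\calh)$.
\end{proof}

Any family $\calh$ may therefore be replaced by finitely many cyclic subgroups of its members, without changing $\M(\calh)$. These cyclic groups are elliptic in any tree in which the groups of $\calh$ are. Theorems \ref{vf}, \ref{tree} and \ref{chain} follow in full generality.

\end{document}
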